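\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wt}{s_p}
\newcommand{\adeg}[1]{d_{\mathsf{alg}}(#1)}

\title{An elementary proof of the degree bound\\ for planar functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Beierle and Beyne deduced from Stickelberger's theorem that a planar function $F$ on a field with $p^n$ elements satisfies
\[
\adeg{G\circ F}-\adeg{G}\le \frac{n(p-1)}{2}
\]
for every non-zero function $G$ on that field, where $d_{\mathsf{alg}}$ denotes the algebraic degree. We give a short, self-contained proof without Gauss sums or $p$-adic fields. It rests on the congruence $(\zeta^a-1)/(\zeta-1)\equiv a \pmod{\zeta-1}$ for a primitive $p$-th root of unity $\zeta$. We also shorten the proof of the principal application of the bound, the classification of planar monomials for $p>5$ and $n$ a power of two.
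\end{abstract}

\section{Introduction}

In all that follows, $\F_q$ is the finite field of order $q=p^n$, with $p$ prime and $n\ge1$. A function $F\colon\F_q\to\F_q$ is \emph{planar} if $x\mapsto F(x+a)-F(x)$ is a bijection for each $a\neq0$. This forces $p$ to be odd, since in characteristic two the points $x$ and $x+a$ have the same image. Dembowski and Ostrom~\cite{DO} introduced these functions as a means of constructing projective planes. Over a prime field, every planar function is a quadratic polynomial, by the work of Gluck~\cite{Gluck}, Hiramine~\cite{Hiramine}, and R\'onyai and Sz\H{o}nyi~\cite{RS}.

Over extension fields, even the list of planar monomials $X^d$ is incomplete. It was determined for $n=1$ by Johnson~\cite{Johnson}, for $n=2$ by Coulter~\cite{Coulter}, for $n=3$ by Bergman, Coulter and Villa~\cite{BCV}, and for $n=4$ and $p\ge5$ by Coulter and Lazebnik~\cite{CL}. Beierle and Beyne~\cite{BB} then settled all $n=2^k$ with $p>5$, by means of a general bound on the algebraic degree.

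Write $\wt(e)$ for the base-$p$ digit sum of an integer $e\ge0$. A function $H\colon\F_q\to\F_q$ is interpolated by exactly one polynomial $\sum_{i=0}^{q-1}a_iX^i$, and its \emph{algebraic degree} is $\adeg{H}=\max\{\wt(i)\mid a_i\ne0\}$. The zero function is given degree $-\infty$.

\paragraph{Our Results.}
We give a simpler proof of the main theorem of~\cite{BB}.

\begin{theorem}[Beierle and Beyne]\label{thm:bound}
Let $F,G\colon\F_q\to\F_q$, where $F$ is planar and $G$ is non-zero. Then
\[
\adeg{G\circ F}-\adeg{G}\le\frac{n(p-1)}{2}.
\]
\end{theorem}

The original proof represents $F$ by a linear operator over a ramified extension of the $p$-adic numbers. It writes this operator in a basis of additive characters and in a basis of Teichm\"uller characters, and controls the change of basis with Stickelberger's theorem on Gauss sums. The proof in Section~\ref{sec:bound} needs only additive characters. We lift a product of linear forms from $\F_p$ to $\ZZ[\zeta]$, one factor at a time, and multiply out.

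The classification in~\cite{BB} is derived from Theorem~\ref{thm:bound} by several pages of case distinctions on the digits of the exponent. Sections~\ref{sec:prime} and~\ref{sec:classification} contain a shorter derivation. They are not needed for Theorem~\ref{thm:bound}.

\begin{theorem}[Beierle and Beyne]\label{thm:classification}
Suppose that $p>5$ and $n=2^k$ with $k\ge0$. The positive integers $d$ for which $X^d$ is planar over $\F_q$ are exactly those congruent modulo $q-1$ to $2p^i$ for some $i\ge0$.
\end{theorem}

\begin{remark}
The closest precedent for our proof of Theorem~\ref{thm:bound} is the work of Canteaut and Videau~\cite{CV} in characteristic two. They bound the degree of a product of component functions, and hence of a composition, in terms of the divisibility of the Walsh coefficients. Lemma~\ref{lem:power} carries that idea over to odd characteristic, with $\zeta-1$ in the role of $2$. For $G$ the identity, Theorem~\ref{thm:bound} goes back to Hou's bound for $p$-ary bent functions~\cite{Hou}. Lemma~\ref{lem:divisible}, which is also the input to the proof in~\cite{BB}, is a standard argument from the theory of difference sets~\cite{Turyn}. Elementary substitutes for Stickelberger's theorem are known in other divisibility problems, for instance Ward's polarization method~\cite{Ward}.
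\end{remark}

\section{Degree Bound}\label{sec:bound}

Fix a planar function $F$ on $\F_q$ and put $N=n(p-1)$, an even number. We first show that the character sums over the graph of $F$ are highly divisible. We deduce that the power sums of low degree over the graph vanish, and these power sums are the coefficients that Theorem~\ref{thm:bound} is about.

\subsection{Character Sums}

Let $\zeta$ be a primitive complex $p$-th root of unity and let $\pi=\zeta-1$. Setting $X=1$ in $\ZZ[\zeta]=\ZZ[X]/(1+X+\dots+X^{p-1})$ shows that $\ZZ[\zeta]/(\pi)=\F_p$, so $\pi$ is a prime element. For $a$ in $\F_p=\{0,\dots,p-1\}$, define
\begin{equation}\label{eq:lift}
[a]=\frac{\zeta^a-1}{\pi}=1+\zeta+\dots+\zeta^{a-1},\qquad\text{so that}\qquad [a]\equiv a\pmod{\pi}.
\end{equation}
Since $p=\prod_{a=1}^{p-1}(1-\zeta^a)$, the element $\pi^{N}$ divides $q$.

By a \emph{form} we mean an $\F_p$-linear map $\ell\colon\F_q\times\F_q\to\F_p$.

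\begin{lemma}\label{lem:divisible}
For every form $\ell$, the sum $W(\ell)=\sum_{x\in\F_q}\zeta^{\ell(x,F(x))}$ is divisible by $\pi^{N/2}$.
\end{lemma}

\begin{proof}
If $\ell$ does not depend on its second argument, then $W(\ell)$ is $0$ or $q$. Otherwise,
\[
W(\ell)\,\overline{W(\ell)}=\sum_{a\in\F_q}\sum_{x\in\F_q}\zeta^{\ell(a,\,F(x+a)-F(x))}=q,
\]
because planarity makes the inner sum vanish for $a\ne0$. As $\bar\pi=-\zeta^{-1}\pi$, the prime $\pi$ divides the two factors on the left equally often. It divides $q$ at least $N$ times, so it divides $W(\ell)$ at least $N/2$ times.
\end{proof}

\subsection{Power Sums}

We use the convention $0^0=1$.

\begin{lemma}\label{lem:power}
If $e$ and $f$ are non-negative integers with $\wt(e)+\wt(f)<N/2$, then
\[
\sum_{x\in\F_q}F(x)^e\,x^f=0.
\]
\end{lemma}

\begin{proof}
The function $(x,y)\mapsto y^ex^f$ is a product of $k=\wt(e)+\wt(f)$ factors of the shape $x^{p^i}$ or $y^{p^i}$. Each factor is $\F_p$-linear, hence an $\F_q$-linear combination of forms. It is therefore enough to show that $\sum_x\prod_{i=1}^k\ell_i(x,F(x))=0$ in $\F_p$ for all forms $\ell_1,\dots,\ell_k$. By~\eqref{eq:lift}, this sum is the reduction modulo $\pi$ of
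\[
T=\sum_{x\in\F_q}\prod_{i=1}^k\bigl[\ell_i(x,F(x))\bigr].
\]
Multiplying out gives
\[
\pi^k\,T=\sum_{x\in\F_q}\prod_{i=1}^k\bigl(\zeta^{\ell_i(x,F(x))}-1\bigr)
=\sum_{I\subseteq\{1,\dots,k\}}(-1)^{k-|I|}\,W\Bigl(\sum_{i\in I}\ell_i\Bigr).
\]
By Lemma~\ref{lem:divisible}, the right-hand side is divisible by $\pi^{N/2}$. Since $k<N/2$, it follows that $\pi$ divides $T$.
\end{proof}

\subsection{Proof of the Degree Bound}

Recall that for an integer $t\ge0$, the sum $\sum_{x\in\F_q}x^t$ equals $-1$ if $t$ is a positive multiple of $q-1$, and equals $0$ otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
The function $G\circ F$ is a linear combination of powers $F^e$ with $\wt(e)\le\adeg{G}$. So it suffices to prove that $\adeg{F^e}\le\wt(e)+N/2$. Let $\sum_{i=0}^{q-1}a_iX^i$ interpolate $F^e$, and suppose that $a_j\ne0$ with $j\ge1$. Then
\[
\sum_{x\in\F_q}F(x)^e\,x^{q-1-j}=-a_j\ne0.
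\]
Since $\wt(q-1-j)=N-\wt(j)$, Lemma~\ref{lem:power} gives $\wt(e)+N-\wt(j)\ge N/2$. That is, $\wt(j)\le\wt(e)+N/2$.
\end{proof}

For monomials, the bound is most convenient in the following form, which is Lemma~\ref{lem:power} for $F(x)=x^d$.

\begin{corollary}\label{cor:monomial}
Let $X^d$ be planar over $\F_q$ and let $e,f\ge0$. If $de+f$ is a positive multiple of $q-1$, then $\wt(e)+\wt(f)\ge n(p-1)/2$.
\end{corollary}

\section{Planar Monomials over $\F_p$}\label{sec:prime}

Theorem~\ref{thm:classification} is proved by induction on $k$, and the base case is Johnson's result~\cite{Johnson}. We include a proof, with the choice of $e$ made in~\cite[Section 3]{BB}.

\begin{lemma}\label{lem:prime}
If $p>3$ and $X^d$ is planar over $\F_p$ with $1\le d\le p-1$, then $d=2$.
\end{lemma}

\begin{proof}
If $d$ were odd, then $(x+1)^d-x^d$ would equal $1$ at both $0$ and $-1$. Suppose that $d\ge4$ is even, and write $p-1=de+f$ with $e\ge1$ and $0\le f<d$. Then $f$ is even, so $f\le d-2$. Corollary~\ref{cor:monomial} gives $2e+2f\ge de+f$, or $f\ge e(d-2)$. Hence $e=1$ and $f=d-2$, which means that $d=(p+1)/2$. But then $x\mapsto x^d$ fixes every square, so $(x+9)^d-x^d$ equals $9$ at both $0$ and $16$. This contradicts planarity.
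\end{proof}

\section{Planar Monomials over $\F_{p^{2^k}}$ for $p>5$}\label{sec:classification}

Following Coulter and Lazebnik~\cite{CL} and Beierle and Beyne~\cite{BB}, we reduce the classification to a statement about a single quadratic extension.

\begin{proposition}\label{prop:step}
Let $p>5$, $n=2m$ and $Q=p^m$. If $X^d$ is planar over $\F_q$ and $d\equiv2\pmod{Q-1}$, then $d\equiv2$ or $d\equiv2Q\pmod{q-1}$.
\end{proposition}

Until the proposition is proved, we assume its hypotheses and write
\[
d=Q+1+u(Q-1)
\]
with $u$ an integer. The claim is that $u\equiv\pm1\pmod{Q+1}$. We have $u\not\equiv0\pmod{Q+1}$, since $X^{Q+1}$ takes all its values in $\F_Q$ and so is not planar.

The exponents $e$ that we insert in Corollary~\ref{cor:monomial} are modelled on those in~\cite[Section 4]{BB}, and the use of a run of digits $p-1$ is taken from there. The argument becomes shorter for two reasons. We allow the additional multipliers $1\pm2p^j$, and we record the outcome as inequalities between real numbers, which removes the need to follow carries.

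\subsection{A Condition on Digits}

For an integer $0\le z<Q$, let $z_0,\dots,z_{m-1}$ be its base-$p$ digits, and let $\bar z=Q-1-z$, whose digits are $\bar z_i=p-1-z_i$. For $0<S<Q$, we say that $S$ \emph{covers} an integer $E$ if $E=\sum_{i=0}^{m-1}E_ip^i$ for some integers $E_i$ with $|E_i|\le S_i$ and $E_i\equiv S_i\pmod2$. In that case $S$ also covers $-E$.

\begin{lemma}\label{lem:digits}
Suppose that $S$ covers $E$, and that $uE\equiv z+1\pmod{Q+1}$ with $0\le z<Q$. If $S_i\le z_i$ for all $i$ and $S\le\bar z$, then $\wt(\bar z-S)\ge\wt(\bar z)$.
\end{lemma}

\begin{proof}
Put
\[
e=\frac{S+E}{2}+Q\,\frac{S-E}{2},\qquad f=(z-S)+Q(\bar z-S).
\]
The digits of $e$ are the numbers $(S_i\pm E_i)/2$, so $e>0$ and $\wt(e)=\wt(S)$. Also $\wt(f)=\wt(z)-\wt(S)+\wt(\bar z-S)$. Modulo $q-1=Q^2-1$, we have $e(Q+1)\equiv S(Q+1)$ and $e(Q-1)\equiv E(Q-1)$. Hence
\[
de\equiv S(Q+1)+(z+1)(Q-1)=S(Q+1)+\bar z+Qz,
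\]
and $de+f\equiv(z+\bar z)(Q+1)\equiv0$. Corollary~\ref{cor:monomial} now gives
\[
\wt(z)+\wt(\bar z-S)\ge m(p-1)=\wt(z)+\wt(\bar z).\qedhere
\]
\end{proof}

\subsection{Distances to the Nearest Integer}

Let $\|t\|$ be the distance from a real number $t$ to the nearest integer. For $0\le i<m$, define $\tau_i$ in $(-1/2,1/2]$ by
\[
\tau_i\equiv\frac{p^{m-1-i}\,u}{Q+1}\pmod1 .
\]
If $uE\equiv z+1\pmod{Q+1}$ with $0\le z<Q$, then the fraction $(z+1)/(Q+1)=(Qz+\bar z)/(Q^2-1)$ has a periodic base-$p$ expansion with repeating block $z_{m-1}\dots z_0\,\bar z_{m-1}\dots\bar z_0$. Therefore, in base $p$,
\begin{equation}\label{eq:expansion}
E\tau_i\equiv0.z_iz_{i-1}\dots z_0\,\bar z_{m-1}\dots\pmod1 .
\end{equation}
Such a $z$ exists as soon as $\|E\tau_i\|>0$ for some $i$, and replacing $E$ by $-E$ exchanges $z$ and $\bar z$. Finally, put
\[
\beta=\frac2p+\frac1{p^2}.
\]
Since $p\ge7$, we have $\beta<1/3$, that is, $2\beta<1-\beta$.

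\begin{lemma}\label{lem:distance}
We have $|\tau_0|\le1/p$. Moreover, for $0<j<m$, we have $\|E\tau_j\|\le\beta$ in each of the following cases:
\begin{enumerate}
\item[(i)] $E\in\{1,\ 1+2p^j,\ 1-2p^j\}$;
\item[(ii)] $E\in\{2,3\}$ and $E|\tau_0|<1/p$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|\tau_0|>1/p$, then~\eqref{eq:expansion} with $E=1$ gives $1\le z_0\le p-2$. This contradicts Lemma~\ref{lem:digits} with $S=1$.

Now suppose that $\|E\tau_j\|>\beta$, where $E=a+cp^j$ is as in (i) or (ii), with $a\in\{1,2,3\}$ and $c\in\{0,\pm2\}$. After changing the sign of $E$ if necessary, we may assume that $z_0\ge\bar z_0$. The base-$p$ expansions of $\beta$ and $1-\beta$ are $0.21$ and $0.(p-3)(p-1)$, so~\eqref{eq:expansion} shows that
\begin{equation}\label{eq:middle}
z_j\ge2,\qquad\bar z_j\ge2,\qquad\text{and}\qquad\bar z_j\ge3\ \text{ if }\ z_{j-1}=p-1.
\end{equation}

Assume first that $z_0<p-1$. Then $z_0$ and $\bar z_0$ are both positive, so $\|E\tau_0\|\ge1/p$ and we are in case (i). The number $S=1+2p^j$ covers $E$, and its digits are at most those of $z$ and at most those of $\bar z$. Thus $\wt(\bar z-S)=\wt(\bar z)-3$, contrary to Lemma~\ref{lem:digits}.

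Assume next that $z_0=p-1$. Let $r$ be the least index with $z_r<p-1$, so that $1\le r\le j$. Choose $b\in\{1,2\}$ with $p-b\equiv a\pmod2$, and put
\[
S=p^r-b+2p^j.
\]
The non-zero digits of $S$ are $S_0=p-b$, $S_1=\dots=S_{r-1}=p-1$ and $S_j=2$. Hence $S$ covers $E$, and $S_i\le z_i$ for all $i$. By the choice of $r$ and by~\eqref{eq:middle}, we have $\bar z_r\ge1$ and $\bar z_j\ge2$, with $\bar z_j\ge3$ if $r=j$. So $p^r+2p^j$ can be subtracted from $\bar z$ without borrowing. Adding $b$ to the difference, we find that $\bar z-S\ge0$ and $\wt(\bar z-S)\le\wt(\bar z)-3+b<\wt(\bar z)$. This again contradicts Lemma~\ref{lem:digits}.
\end{proof}

\subsection{Proof of the Classification}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
By the definition of the $\tau_i$, the numbers $p\tau_j-\tau_{j-1}$ for $0<j<m$ are integers, and so is $p\tau_0+\tau_{m-1}$. Let $\mu=\max_{0<j<m}|\tau_j|$, with $\mu=0$ if $m=1$.

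Suppose that $\mu<(p-1)/p^2$. Then $|\tau_i|\le1/p$ for all $i$, so each integer $p\tau_j-\tau_{j-1}$ has absolute value less than $1$ and vanishes. It follows that
\[
\Bigl\|\frac{u}{Q+1}\Bigr\|=|\tau_{m-1}|=\frac{|\tau_0|}{p^{m-1}}\le\frac1Q<\frac2{Q+1}.
\]
As $u\not\equiv0$, we conclude that $u\equiv\pm1\pmod{Q+1}$.

It remains to rule out $\mu\ge(p-1)/p^2$. In that case $m>1$, so $|\tau_{m-1}|\le\mu$. Choose $0<j<m$ with $|\tau_j|=\mu$. Lemma~\ref{lem:distance}(i) with $E=1$ gives $\mu\le\beta$.

If $p\tau_0+\tau_{m-1}=0$, then $|\tau_0|\le\mu/p$. Since $3\mu\ge3(p-1)/p^2>\beta$, the least positive integer $E$ with $E\mu>\beta$ is $2$ or $3$, and $E\mu\le2\beta<1-\beta$. Thus $\|E\tau_j\|>\beta$ and $E|\tau_0|<1/p$, contradicting Lemma~\ref{lem:distance}(ii).

If $p\tau_0+\tau_{m-1}\ne0$, then $(1-\mu)/p\le|\tau_0|\le1/p$. Hence
\[
\beta<\frac2p+\frac{(p-2)(p-1)}{p^3}\le\frac2p+\frac{p-2}{p}\,\mu\le\mu+2|\tau_0|\le2\beta<1-\beta.
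\]
Now $(1\pm2p^j)\tau_j\equiv\tau_j\pm2\tau_0\pmod1$, and for one of the two signs the right-hand side has absolute value $\mu+2|\tau_0|$. This contradicts Lemma~\ref{lem:distance}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
The monomial $X^2$ is planar, and composing with the Frobenius automorphism preserves planarity. Hence every $X^{2p^i}$ is planar.

For the converse, the case $k=0$ is Lemma~\ref{lem:prime}. Let $k\ge1$ and $Q=p^{n/2}$, and suppose that $X^d$ is planar over $\F_q$. For non-zero $a$ in $\F_Q$, the injective map $x\mapsto(x+a)^d-x^d$ sends $\F_Q$ into itself, so $X^d$ is also planar over $\F_Q$. By induction, $d\equiv2p^i\pmod{Q-1}$ for some $0\le i<n$. Proposition~\ref{prop:step} therefore applies to the planar monomial $X^{dp^{n-i}}$. Multiplying its conclusion by $p^i$ gives $d\equiv2p^i$ or $d\equiv2Qp^i\pmod{q-1}$.
\end{proof}

\end{document}
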